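\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\sT}{{\sf T}}
\newcommand{\normal}{{\sf N}}
\newcommand{\GOE}{{\sf GOE}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\op}{{\rm op}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\tilde O(n^{-1/2})}

\title{A Short Proof of State Evolution for\\ Approximate Message Passing with Spectral Initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
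\maketitle

\begin{abstract}
Consider a symmetric low-rank matrix observed in Gaussian noise, and run approximate message passing (AMP) from the outlier eigenvectors of the data. Montanari and Venkataramanan showed that the iterates follow state evolution, with a random initial condition when spikes are repeated. Existing proofs compare the algorithm with an auxiliary one, and then invoke both the state evolution theorem for independent initializations and the spectral theory of spiked matrices.

We give a short proof that needs none of these. We realize the limit of the noise matrix as $\Gamma+\Gamma^*$, where $\Gamma$ is an isometry from a space of random variables onto its Gaussian subspace. The Onsager term cancels $\Gamma^*$, and a one-line factorization shows that an outlier eigenvector already has the form of an AMP iterate. The only input from random matrix theory is the tail bound for the norm of a GOE matrix. The proof covers any rank, repeated and negative spikes, side information and singular covariances. The printed statement of the theorem needs four corrections, and we give a counterexample for each.
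\end{abstract}

\section{Introduction}

In the symmetric spiked model one observes
\begin{align}
A=\sum_{i=1}^k\lambda_i(n)\,v_iv_i^{\sT}+W= V\Lambda(n)V^{\sT}+W\,.\label{eq:model}
\end{align}
The vectors $v_i\in\R^n$ are deterministic and orthonormal, and $W\sim\GOE(n)$. That is, $W$ is symmetric, and its entries on and above the diagonal are independent centered Gaussians, of variance $2/n$ and $1/n$ respectively. Each spike with $|\lambda_i|>1$ produces an eigenvalue outside $[-2,2]$, whose eigenvector is correlated with the signal.

AMP refines these eigenvectors by alternating multiplication by $A$ with a row-wise nonlinearity. If it starts from a point independent of $W$, its iterates are described by a finite-dimensional recursion called state evolution \cite{Bol14,BM11,JM13}. Eigenvectors, however, depend on all of $W$. The main result of Montanari and Venkataramanan \cite[Theorem 5]{MV21} is that state evolution remains valid for the spectral initialization. Their proof approximates the conditional law of $A$ given its outlier eigenpairs. It then compares AMP on the approximating matrix with a further iteration, to which the standard theory applies, and reconciles the two resulting recursions.

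The simplest alternative that we know is the two-phase argument of Mondelli and Venkataramanan \cite{MoV22,MoV21}. An artificial linear AMP with independent initialization is run until it is close to the eigenvector, and only then are the true nonlinearities switched on. This argument is presented for rank one in \cite[Section 3]{FVRS22}, and is extended to several distinct spikes in \cite{ZWF21} and to gradient descent in \cite{CS25}. It takes as inputs the standard state evolution theorem and the limits of the outliers \cite{BGN11}. One must then prove that the first phase converges, and compare two algorithms and two state evolutions in a double limit. A non-asymptotic analysis through power iteration is given in \cite{LW22}.

This paper analyzes the actual algorithm directly. We show that, on a single event of probability one, $W$ acts as a fixed bounded operator $\Gamma+\Gamma^*$ on a class of vectors that is closed under Lipschitz maps, under multiplication by $W$, and \emph{under norm limits}. The last property puts the eigenvectors in the class. Since the event does not depend on the algorithm, random overlaps and repeated spikes are handled by passing to a subsequence. No covariance matrix of the iterates is inverted, so degenerate cases need no separate treatment. Apart from textbook probability and linear algebra, we use only the bound \cite[Theorem II.11]{DS01}
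\begin{align}
\prob\big(\|W\|_{\op}\ge 2+\varepsilon\big)\le 2e^{-n\varepsilon^2/4}\,,\qquad \varepsilon>0\,.\label{eq:norm}
\end{align}

Several ingredients have precedents. Revealing a Gaussian matrix one direction at a time is Bolthausen's technique \cite{Bol14}. Our Lemma \ref{lem:frame} is a version of it, close to those of \cite{Lu21,LW22} and especially to the coupling of Reeves \cite{Ree25}. Describing the limit of a matrix product as a Gaussian part plus a correction, and writing this as an operator, is the formalism of tensor programs \cite{Yan20,YL23}. Jones and Pesenti \cite{JP24} use tree diagrams to place all polynomial iterations on one Gaussian space, and Backhausz and Szegedy \cite{BS22} study limits of matrices as operators on random variables. An isometry plus its adjoint is Voiculescu's model of a semicircular element \cite{VDN92}. We locate the outliers with the band form of Bloemendal and Vir\'ag \cite{BV16}, and we write eigenvectors through the resolvent as in \cite{BGN11}. The step we add is to reveal $W$ along a \emph{complete orthonormal basis of the limit space}, chosen without reference to any algorithm, and then to solve the eigenvector equation in that space.

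The remaining sections are as follows.
\begin{description}
\item[Section \ref{sec:rankone}] explains the argument informally for one spike.
\item[Section \ref{sec:main}] states the theorem and lists the corrections to the printed statement.
\item[Section \ref{sec:outline}] states the two facts on which the proof rests.
\end{description}
Appendix \ref{app:main} derives the theorem from these facts, which are proved in Appendices \ref{app:operator} and \ref{app:outliers}. Appendix \ref{app:counter} contains the counterexamples and is not used in the proof.

\section{The rank-one case: Main ideas}\label{sec:rankone}

This section is heuristic. Let $k=1$ and $\lambda>1$. Represent a vector in $\R^n$ by a random variable, thought of as a typical entry, and let $U$ represent $\sqrt n\,v_1$. Multiplication by $W$ is then represented by $\Gamma+\Gamma^*$. Here $\Gamma F$ is a centered Gaussian variable, independent of $U$, with variance $\E F^2$. In particular $\Gamma^*\Gamma=I$ and $\Gamma^*U=0$.

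Suppose that the $t$-th iterate is represented by
\begin{align}
X^t=\mu_tU+\Gamma F^{t-1}\,,\label{eq:form}
\end{align}
and let $F^t=f_t(X^t)$. Gaussian integration by parts gives $\Gamma^*F^t=\E\{f_t'(X^t)\}F^{t-1}$. This is exactly the Onsager term that AMP subtracts. Hence $X^{t+1}=\lambda\E\{UF^t\}U+\Gamma F^t$, which is again of the form \eqref{eq:form}.

Now let $X$ represent the rescaled top eigenvector, and let $\mu_0$ be its overlap with the spike. The eigenvalue is $\lambda+\lambda^{-1}$, so the eigenvector equation reads
\begin{align*}
\lambda\mu_0U=(\lambda+\lambda^{-1}-\Gamma-\Gamma^*)X=(\lambda-\Gamma^*)(X-\Gamma X/\lambda)\,.
\end{align*}
The left side equals $(\lambda-\Gamma^*)\mu_0U$. Cancelling the common factor gives $X=\mu_0U+\Gamma(X/\lambda)$. This is \eqref{eq:form} at $t=0$, with $F^{-1}=X/\lambda$.

\section{Main result}\label{sec:main}

\subsection{Notations and definitions}

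For $a,b\in\R^n$ we use the \emph{normalized} inner product $\ip ab=a^{\sT}b/n$ and norm $\|a\|=\ip aa^{1/2}$. The vectors $u_\ell=\sqrt n\,v_\ell$ are orthonormal in this sense. Operator and Frobenius norms have their usual meaning. Rows of matrices are treated as column vectors, and functions are applied row by row.

We write $\psi\in{\rm PL}(2)$ if $|\psi(x)-\psi(x')|\le C(1+|x|+|x'|)|x-x'|$ for some $C$. Convergence in the Wasserstein distance $W_2$ is equivalent to weak convergence together with convergence of second moments. It implies convergence of the integrals of all $\psi\in{\rm PL}(2)$. An event holds \emph{with overwhelming probability} if, for every $K$, its probability is at least $1-n^{-K}$ for all large $n$. Finally, $\rho(\theta)=\theta+\theta^{-1}$.

\subsection{Statement of the result}

Fix a deterministic vector $y\in\R^n$ and functions $f_t:\R^q\times\R\to\R^q$. The AMP iterates $x^t\in\R^{n\times q}$ are
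\begin{align}
x^{t+1}=A\,m^t-m^{t-1}B_t^{\sT}\,,\qquad m^t=f_t(x^t,y)\,,\qquad t\ge0\,,\label{eq:amp}
\end{align}
where $B_t\in\R^{q\times q}$ is the Onsager matrix. We make the following assumptions.
\begin{enumerate}[font=\bfseries,label=(A\arabic*)]
\item $\Lambda(n)\to\Lambda=\diag(\lambda_1,\dots,\lambda_k)$, where $\lambda_1\ge\dots\ge\lambda_k$ and all $|\lambda_i|\neq1$. There are $k_+$ values above $1$ and $k_-$ values below $-1$. We set $S=\{i:|\lambda_i|>1\}$ and $k_*=|S|$.

For $i\in S$, let $z_i$ be the $i$-th largest eigenvalue of $A$ if $\lambda_i>1$, and the $(n-k+i)$-th largest if $\lambda_i<-1$. Let $\phi_i$ be corresponding orthonormal eigenvectors, so that each has Euclidean length $\sqrt n$.

\item $q\ge k_*$. The first $k_*$ columns of $x^0$ are $(\phi_i)_{i\in S}$, and those of $m^{-1}$ are $(\phi_i/\lambda_i)_{i\in S}$. The other columns vanish.

\item For some set $T$ with $S\subseteq T\subseteq[k]$, and with $\tilde v_i=(u_{\ell,i})_{\ell\in T}$, the empirical law of $(\tilde v_i,y_i)_{i\le n}$ converges in $W_2$ to the law of a pair $(U,Y)$. Any spike outside $T$ is uncorrelated with these data: for every bounded Lipschitz $h$,
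\begin{align}
\frac{\lambda_\ell}{n}\sum_{i=1}^nu_{\ell,i}\,h(\tilde v_i,y_i)\to0\,,\qquad \ell\notin T\,.\label{eq:untracked}
\end{align}

\item Each $f_t$ is Lipschitz.
\end{enumerate}

Define the overlap matrix $\Omega\in\R^{S\times[k]}$ by $\Omega_{i\ell}=\ip{\phi_i}{u_\ell}$, and let $\Omega_0$ be its $S\times S$ block. State evolution is the recursion on $M_t\in\R^{q\times T}$ and $Q_t\in\R^{q\times q}$ given by
\begin{align}
M_{t+1}&=\E\big\{f_t(M_tU+Q_t^{1/2}Z,Y)\,U^{\sT}\big\}\Lambda_T\,,\label{eq:M}\\
Q_{t+1}&=\E\big\{f_t(M_tU+Q_t^{1/2}Z,Y)\,f_t(M_tU+Q_t^{1/2}Z,Y)^{\sT}\big\}\,.\label{eq:Q}
\end{align}
Here $\Lambda_T=\diag(\lambda_\ell)_{\ell\in T}$, and $Z\sim\normal(0,I_q)$ is independent of $(U,Y)$. The $[k_*]\times S$ block of $M_0$ is $\Omega_0$, the $[k_*]\times[k_*]$ block of $Q_0$ is $I-\Omega_0\Omega_0^{\sT}$, and all other entries vanish. Expectations are taken with $\Omega_0$ fixed. By (A4), $(M_t,Q_t)$ is a continuous function of $\Omega_0$.

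Let $D=(I-\Lambda_S^{-2})^{1/2}$. Let $\cR$ be the compact group of orthogonal matrices $R\in\R^{S\times S}$ with $R_{ij}=0$ whenever $\lambda_i\ne\lambda_j$. We write $[DR\,|\,0]\in\R^{S\times[k]}$ for $DR$ padded with zero columns outside $S$. The last assumption specifies the Onsager matrix.
\begin{enumerate}[font=\bfseries,label=(A\arabic*),start=5]
\item For each $t$, one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $B_t=n^{-1}\sum_{i}J_t(x_i^t,y_i)$, where $J_t$ is a bounded Borel version of $\partial f_t/\partial x$. For each initial condition $\Omega_0\in D\cR$, with probability one $J_t$ is continuous at $(M_tU+Q_t^{1/2}Z,Y)$, and $f_t$ is differentiable in $x$ there with Jacobian $J_t$.
\item $B_t$ is the empirical Jacobian or any other matrix. Almost surely it is bounded in $n$ and consistent, in the sense that $B_tQ_t^{1/2}-\E\{f_t(M_tU+Q_t^{1/2}Z,Y)Z^{\sT}\}\to0$.
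\end{enumerate}
\end{enumerate}
Case (ii) requires no regularity of $f_t$ beyond (A4).

\begin{theorem}[{\cite[Theorem 5]{MV21}}]\label{thm:main}
Assume {\rm (A1)--(A5)}.
\begin{enumerate}[label={\rm(\alph*)}]
\item Almost surely, for every $t\ge0$ and every $\psi\in{\rm PL}(2)$,
\begin{align}
\lim_{n\to\infty}\Big|\frac1n\sum_{i=1}^n\psi(x_i^t,\tilde v_i,y_i)-\E\,\psi(M_tU+Q_t^{1/2}Z,U,Y)\Big|=0\,.\label{eq:SE}
\end{align}
\item Let $\eta_n\ge n^{-1/2+\varepsilon}$ for some $\varepsilon>0$, with $\|\Lambda(n)-\Lambda\|_F=o(\eta_n)$. With overwhelming probability, $\min_{R\in\cR}\|\Omega-[DR\,|\,0]\|_F\le\eta_n$.
\item Suppose that $\lambda_i(n)-\lambda_j(n)=o(n^{-1/2})$ whenever $i,j\in S$ and $\lambda_i=\lambda_j$, and give the eigenvectors independent uniform signs. Then $\Omega$ converges in distribution to $[DR\,|\,0]$, with $R$ Haar distributed on $\cR$.
\end{enumerate}
\end{theorem}

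\begin{remark}\label{rem:corrections}
With $T=S$, these are the conclusions of \cite[Theorem 5]{MV21}. The hypotheses differ from those printed in the arXiv version in four places. Appendix \ref{app:counter} shows that the printed statement fails at each of them. In each case the original proof also relies on more than is printed.
\begin{enumerate}
\item The printed algorithm has $m^{-1}=0$. The proof in \cite[Appendix B]{MV21} adopts a convention at $t=-1$ that corresponds to (A2). This is also the initialization of \cite{FVRS22,ZWF21}.
\item The printed statement assumes nothing about the vectors $v_\ell$ with $\ell\notin S$, and its proof omits them from the matrix that it analyzes. They can affect the iterates. Assumption (A3) allows one either to omit them when they are uncorrelated with the data, or to include them in the recursion. If all spikes are outliers, (A3) is the original assumption.
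\item The original proof asserts that the empirical Jacobian converges to its state evolution expectation, which gives (A5)(ii) by integration by parts. This does not follow from (A4) alone. Almost everywhere continuity, as in (A5)(i), is the usual sufficient condition \cite{FVRS22,ZWF21}.
\item The printed statement has no conditions on the speed of $\Lambda(n)\to\Lambda$, and its proof identifies $\lambda_i(n)$ with $\lambda_i$. Our conditions in (b) and (c) hold trivially when $\Lambda(n)=\Lambda$. Part (a) needs no such condition.
\end{enumerate}
\end{remark}

\section{Proof outline}\label{sec:outline}

Let $G_1,G_2,\dots$ be i.i.d.\ standard Gaussians, independent of $(U,Y)$. Let $\cH$ be the Hilbert space of square integrable functions of $(U,Y,G_1,G_2,\dots)$. In Appendix \ref{app:operator} we choose an orthonormal basis $(E_j)_{j\ge1}$ of $\cH$, and we define a linear isometry $\Gamma$ by
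\begin{align}
\Gamma E_j=G_j\,,\qquad\text{so that}\qquad\Gamma^*X=\sum_{j\ge1}\E\{XG_j\}E_j\,.\label{eq:Gamma}
\end{align}
Then $\Gamma^*\Gamma=I$ and $\Gamma^*U_\ell=0$. Operators act on random vectors coordinate by coordinate. For any $F\in\cH^q$,
\begin{align}
\Gamma F\sim\normal\big(0,\E\{FF^{\sT}\}\big)\quad\text{independently of }(U,Y)\,.\label{eq:gauss}
\end{align}

The first ingredient makes precise the representation used in Section \ref{sec:rankone}.

\begin{proposition}\label{prop:operator}
Assume {\rm(A1)} and {\rm(A3)}. On an extension of the probability space there is an event of probability one on which $\limsup_n\|W\|_{\op}\le2$ and the following holds. Along any subsequence of dimensions, there is a relation $a\lto X$ between sequences $a=a(n)\in\R^n$ and elements $X\in\cH$ such that:
\begin{enumerate}[label={\rm(P\arabic*)}]
\item $y\lto Y$, and $u_\ell\lto U_\ell$ for $\ell\in T$.
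\item If $a_r\lto X_r$ for $r\le p$, then $f(a_1,\dots,a_p)\lto f(X_1,\dots,X_p)$ for every Lipschitz $f$. Moreover, the empirical law of the rows of $(a_1,\dots,a_p)$ converges in $W_2$ to the law of $(X_1,\dots,X_p)$.
\item If $a_r\lto X_r$ for all $r$, $X_r\to X$ in $\cH$, and $\lim_r\limsup_n\|a-a_r\|=0$, then $a\lto X$.
\item If $a\lto X$, then $Wa\lto(\Gamma+\Gamma^*)X$ and $Aa\lto(\Gamma+\Gamma^*)X+\sum_{\ell\in T}\lambda_\ell\E\{XU_\ell\}U_\ell$.
\end{enumerate}
\end{proposition}

By (P2), inner products converge: $\ip{a_1}{a_2}\to\E\{X_1X_2\}$. By (P2) and (P3), the relation respects linear combinations with convergent coefficients and ignores terms of vanishing norm. For matrices it is understood column by column.

The second ingredient locates the outliers. These limits are well known \cite{BGN11}, and we include a short proof.

\begin{lemma}\label{lem:outliers}
Assume {\rm(A1)}. There is a constant $C$ such that, with $\varepsilon_n=n^{-1/2}(\log n)^C+\|\Lambda(n)-\Lambda\|_F$, with overwhelming probability
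\begin{align*}
\max_{i\in S}|z_i-\rho(\lambda_i)|+\min_{R\in\cR}\big\|\Omega-[DR\,|\,0]\big\|_F\le C\varepsilon_n\,.
\end{align*}
\end{lemma}

Both ingredients come from one exact representation of $W$ in terms of i.i.d.\ Gaussian vectors, Lemma \ref{lem:frame}. Given them, Theorem \ref{thm:main}(a) is the calculation of Section \ref{sec:rankone}.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{State evolution}

Fix an outcome in the event of Proposition \ref{prop:operator} for which the almost sure statements in (A5) hold and the bound of Lemma \ref{lem:outliers} holds for all large $n$. By Borel--Cantelli, almost every outcome qualifies. The rest of the argument is deterministic, and $\E$ refers only to the limit variables.

Fix $t$. Every subsequence has a further subsequence along which the bounded matrices $\Omega,B_0,\dots,B_{t-1}$ converge, and it suffices to prove \eqref{eq:SE} along the latter. We denote limits by bars. By Lemma \ref{lem:outliers}, $\bar\Omega_0\in D\cR$, and $\bar\Omega_{i\ell}=0$ unless $\lambda_\ell=\lambda_i$. By continuity, $(M_s,Q_s)$ converges to the state evolution $(\bar M_s,\bar Q_s)$ started from $\bar\Omega_0$.

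We show by induction on $s\le t$ that there are $X^s,F^{s-1}\in\cH^q$ with
\begin{align}
x^s\lto X^s=\bar M_sU+\Gamma F^{s-1}\,,\qquad m^{s-1}\lto F^{s-1}\,,\qquad \E\{F^{s-1}(F^{s-1})^{\sT}\}=\bar Q_s\,.\label{eq:induction}
\end{align}
By \eqref{eq:gauss}, (P1) and (P2), both terms in \eqref{eq:SE} then converge to $\E\,\psi(\bar M_tU+\bar Q_t^{1/2}Z,U,Y)$, which proves (a).

\medskip\noindent\emph{The initialization.}
Fix $i\in S$ and let $L_i=\sum_{\ell\in S}\bar\Omega_{i\ell}U_\ell$. The eigenvector equation gives
\begin{align*}
b:=(z_i-W)\phi_i=\sum_{\ell=1}^k\lambda_\ell(n)\,\Omega_{i\ell}\,u_\ell\lto\lambda_iL_i\,.
\end{align*}
We have $z_i\to\rho(\lambda_i)$ and $|\rho(\lambda_i)|>2$, while $\limsup\|W\|_{\op}\le2$ and $\|\Gamma+\Gamma^*\|_{\op}\le2$. So the series $\phi_i=\sum_{r\ge0}z_i^{-r-1}W^rb$ converges geometrically, uniformly in large $n$, and so does its counterpart in $\cH$. Apply (P4) to the partial sums and then (P3). This gives $\phi_i\lto X_i$, where
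\begin{align*}
\lambda_iL_i=\big(\rho(\lambda_i)-\Gamma-\Gamma^*\big)X_i=(\lambda_i-\Gamma^*)\big(X_i-\Gamma X_i/\lambda_i\big)\,.
\end{align*}
The left side equals $(\lambda_i-\Gamma^*)L_i$, and $\lambda_i-\Gamma^*$ is invertible because $|\lambda_i|>1$. Therefore
\begin{align*}
X_i=L_i+\Gamma(X_i/\lambda_i)\,.
\end{align*}
Let $X^0=(X_i)_{i\in S}$ and $F^{-1}=(X_i/\lambda_i)_{i\in S}$, both padded with zeros. By (A2), the first two claims in \eqref{eq:induction} hold at $s=0$. Orthonormality of the $\phi_i$ and of the $u_\ell$ gives $\E\{X_iX_j\}=\delta_{ij}$ and $\E\{UU^{\sT}\}=I$. Hence, by \eqref{eq:gauss},
\begin{align*}
\E\{F^{-1}(F^{-1})^{\sT}\}=\E\{X^0(X^0)^{\sT}\}-\bar M_0\bar M_0^{\sT}=\bar Q_0\,.
\end{align*}

\medskip\noindent\emph{The induction step.}
Assume \eqref{eq:induction} for some $s<t$. By (P2), $m^s\lto F^s:=f_s(X^s,Y)$. By \eqref{eq:gauss}, \eqref{eq:M} and \eqref{eq:Q}, we have $\E\{F^sU^{\sT}\}\Lambda_T=\bar M_{s+1}$ and $\E\{F^s(F^s)^{\sT}\}=\bar Q_{s+1}$. Thus (P4) gives
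\begin{align*}
x^{s+1}\lto\bar M_{s+1}U+\Gamma F^s+\big(\Gamma^*F^s-\bar B_sF^{s-1}\big)\,,
\end{align*}
and it remains to show that the bracket vanishes. Write $N=\Gamma F^{s-1}\sim\normal(0,\bar Q_s)$. We claim that
\begin{align}
\E\{F^sN^{\sT}\}=\bar B_s\,\E\{NN^{\sT}\}\,.\label{eq:stein}
\end{align}
Under (A5)(ii), take the limit in the assumption and multiply on the right by $\bar Q_s^{1/2}$. Under (A5)(i), weak convergence of the empirical law of $(x^s,y)$ gives $\bar B_s=\E J_s(X^s,Y)$. Then \eqref{eq:stein} is Gaussian integration by parts for the Lipschitz map $z\mapsto f_s(\bar M_sU+\bar Q_s^{1/2}z,Y)$.

The pair $(G_j,N)$ is centered Gaussian and independent of $(U,Y)$, so $\E\{G_j\mid N,U,Y\}=N^{\sT}c_j$ for some $c_j\in\R^q$. Since $F^s$ is a function of $(N,U,Y)$, multiplying \eqref{eq:stein} by $c_j$ yields $\E\{F^sG_j\}=\bar B_s\E\{NG_j\}$ for every $j$. By \eqref{eq:Gamma},
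$\Gamma^*F^s=\bar B_s\Gamma^*N=\bar B_sF^{s-1}$. This completes the induction.

\subsection{The overlap matrix}

Part (b) follows from Lemma \ref{lem:outliers}, because $\varepsilon_n=o(\eta_n)$.

For (c), fix $R\in\cR$ and let $V_S=(v_i)_{i\in S}$. Let $O$ be the orthogonal matrix that satisfies $OV_S=V_SR$ and fixes the orthogonal complement of the columns of $V_S$. Replacing $A$ by $O^{\sT}AO$ replaces $\phi_i$ by $O^{\sT}\phi_i$, and hence $\Omega_0$ by $\Omega_0R$. Each of the two matrices is a GOE matrix plus a deterministic mean. The means differ in Frobenius norm by
\begin{align*}
\Delta=\|R^{\sT}\Lambda_S(n)R-\Lambda_S(n)\|_F=o(n^{-1/2})\,.
\end{align*}
The Kullback--Leibler divergence between their laws is $n\Delta^2/4\to0$, so the total variation distance between the laws of $\Omega_0$ and $\Omega_0R$ tends to zero. With Lemma \ref{lem:outliers}, this shows that every subsequential limit law of $D^{-1}\Omega_0$ is a right-invariant probability measure on $\cR$. It is therefore the Haar measure. The other columns of $\Omega$ tend to zero by the same lemma.\qed

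\section{Proof of Proposition \ref{prop:operator}}\label{app:operator}

\subsection{Representation lemma}

\begin{lemma}\label{lem:frame}
Let $g_1,\dots,g_n$ be i.i.d.\ $\normal(0,I_n)$. Let $e_1,\dots,e_n$ be orthonormal for $\ip\cdot\cdot$, with $e_j$ a measurable function of $g_1,\dots,g_{j-1}$. Define
\begin{align*}
h_j=g_j-\sum_{i<j}\ip{e_i}{g_j}e_i-\big(1-2^{-1/2}\big)\ip{e_j}{g_j}e_j\,,\qquad
W=\frac1n\sum_{j=1}^n\big(h_je_j^{\sT}+e_jh_j^{\sT}\big)\,.
\end{align*}
Then $W\sim\GOE(n)$, and
\begin{align}
We_j=h_j+\sum_{i\le j}\ip{h_i}{e_j}e_i\,.\label{eq:We}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:We} holds because $h_i\perp e_j$ for $i>j$. Fix a symmetric matrix $\Theta$ and set $\theta_{ij}=\ip{e_i}{\Theta e_j}$. We have $\Tr(\Theta W)=\sum_j2\ip{\Theta e_j}{h_j}$, and the $j$-th term depends only on $g_1,\dots,g_j$. Given $g_1,\dots,g_{j-1}$, this term is a centered Gaussian with variance
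\begin{align*}
\sigma_j^2=\frac4n\Big(\|\Theta e_j\|^2-\sum_{i<j}\theta_{ij}^2-\frac12\theta_{jj}^2\Big)=\frac4n\Big(\frac12\theta_{jj}^2+\sum_{i>j}\theta_{ij}^2\Big)\,.
\end{align*}
Integrating out $g_n,\dots,g_1$ in turn gives $\E\exp\{\Tr(\Theta W)-\frac12\sum_j\sigma_j^2\}=1$. But $\sum_j\sigma_j^2=2\|\Theta\|_F^2/n$ is deterministic. Hence $\E\exp\Tr(\Theta W)=\exp(\|\Theta\|_F^2/n)$, which is the Laplace transform of $\GOE(n)$.
\end{proof}

We will obtain the $e_j$ by Gram--Schmidt. If an input vector lies in the span of its predecessors, we replace it by the first coordinate vector that does not.

\subsection{Choice of the basis}

Write $\Xi=(U,Y)$ and $\xi_i=(\tilde v_i,y_i)$. A \emph{cylinder function} is a Lipschitz function $F$ of $(\Xi,G_1,\dots,G_p)$, for some finite $p$. It defines an element of $\cH$. For $n\ge p$ it also defines a vector $[F]\in\R^n$, with entries $F(\xi_i,g_{1,i},\dots,g_{p,i})$.

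Take a list of bounded cylinder functions that is dense in $\cH$ and contains $1$ and all $\tanh G_j$. Define $E_1,E_2,\dots$ recursively. At step $j$, take the first function in the list that depends only on $(\Xi,G_1,\dots,G_{j-1})$ and is not in the span of $E_1,\dots,E_{j-1}$ in $\cH$, and orthonormalize it. Such a function exists: $1$ qualifies if $j=1$, and $\tanh G_{j-1}$ qualifies otherwise. A given member of the list is eligible from some step on, until it lies in the span, and it can be passed over only finitely often. So $(E_j)$ is an orthonormal basis of $\cH$ made of bounded cylinder functions, and
\begin{align}
E_j\text{ depends only on }(\Xi,G_1,\dots,G_{j-1})\,;\quad\text{hence }\ \E\{E_iG_j\}=0\ \text{ for }i\le j\,.\label{eq:adapted}
\end{align}

Let $e_1,\dots,e_n$ be the Gram--Schmidt orthonormalization of $[E_1],\dots,[E_n]$. By \eqref{eq:adapted}, Lemma \ref{lem:frame} applies. We may assume that the matrix it produces is the $W$ of \eqref{eq:model}: for each $n$, draw $(g_j)$ from its conditional law given $W$. The dependence between different values of $n$ is irrelevant, since all almost sure statements below come from Borel--Cantelli.

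\subsection{The almost sure event}

Let $F$ be a bounded cylinder function, and let $\bar F(\xi)=\E F(\xi,G_1,\dots,G_p)$, which is bounded and Lipschitz. For deterministic $a$ with $\|a\|=1$, Hoeffding's inequality gives
\begin{align*}
\prob\big(|\ip{a}{[F]}-\ip{a}{[\bar F]}|\ge\varepsilon\big)\le2\exp\big\{-n\varepsilon^2/(2\sup|F|^2)\big\}\,.
\end{align*}
First take $a$ to be the all-ones vector $\mathbf 1$. For each $p$, let $F$ range over a countable family that determines weak convergence. Together with (A3), and with the chi-square tail bound for $\|g_j\|^2$, this shows that almost surely, for every $p$,
\begin{align}
\frac1n\sum_{i=1}^n\delta_{(\xi_i,g_{1,i},\dots,g_{p,i})}\to{\rm Law}(\Xi,G_1,\dots,G_p)\quad\text{in }W_2\,.\label{eq:LLN}
\end{align}
Next take $a=u_\ell$ and $F=E_j$. By \eqref{eq:untracked}, almost surely
\begin{align}
\lambda_\ell\ip{u_\ell}{[E_j]}\to0\qquad\text{for all }j\text{ and all }\ell\notin T\,.\label{eq:orth}
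\end{align}
Our event is the one on which \eqref{eq:LLN} and \eqref{eq:orth} hold and $\limsup\|W\|_{\op}\le2$. By \eqref{eq:norm} it has probability one.

\subsection{Proof of (P1)--(P4)}

Along the given subsequence, we write $a\lto X$ if for every $\varepsilon>0$ there is a cylinder function $F$ with
\begin{align*}
\|X-F\|_{\cH}\le\varepsilon\,,\qquad\limsup_n\|a-[F]\|\le\varepsilon\,.
\end{align*}
Clearly $[F]\lto F$. This gives (P1), and also $g_j\lto G_j$. Property (P3) is the triangle inequality.

Consider (P2) first for $a_r=[F_r]$ and $X_r=F_r$. The first claim is the identity $f([F_1],\dots,[F_p])=[f(F_1,\dots,F_p)]$. The second is \eqref{eq:LLN} pushed forward by a Lipschitz map. In general, replacing $(a_r,X_r)$ by approximants $([F_r],F_r)$ changes each side by $O(\varepsilon)$, in norm for the first claim and in $W_2$ for the second. This proves (P2).

For (P4), fix $j$. The Gram matrix of $[E_1],\dots,[E_j]$ tends to the identity, so $\|e_j-[E_j]\|\to0$ and $e_j\lto E_j$. By \eqref{eq:adapted}, $\ip{e_i}{g_j}\to0$ for $i\le j$, and therefore $h_j\lto G_j$. Now \eqref{eq:We}, \eqref{eq:adapted} and \eqref{eq:Gamma} give
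\begin{align*}
We_j\lto G_j+\sum_{i\le j}\E\{G_iE_j\}E_i=(\Gamma+\Gamma^*)E_j\,.
\end{align*}
Let $a\lto X=\sum_jc_jE_j$, and set $a_r=\sum_{j\le r}c_je_j$ and $X_r=\sum_{j\le r}c_jE_j$. Then $Wa_r\lto(\Gamma+\Gamma^*)X_r$. Also $\lim_n\|a-a_r\|=\|X-X_r\|_{\cH}$, which tends to zero as $r\to\infty$. Since $\|W\|_{\op}$ is bounded, (P3) yields $Wa\lto(\Gamma+\Gamma^*)X$.

Finally, $Aa=Wa+\sum_\ell\lambda_\ell(n)\ip{u_\ell}{a}u_\ell$. For $\ell\in T$, the coefficient of $u_\ell$ tends to $\lambda_\ell\E\{XU_\ell\}$. For $\ell\notin T$, \eqref{eq:orth} bounds the limit superior of its absolute value by $|\lambda_\ell|\,\|X-X_r\|_{\cH}$ for every $r$, so it tends to zero.\qed

\section{Proof of Lemma \ref{lem:outliers}}\label{app:outliers}

We may assume $S\ne\emptyset$. The lemma concerns only the law of $A$, so we are free to apply Lemma \ref{lem:frame} with a different basis. We take $e_1,\dots,e_n$ to be the Gram--Schmidt orthonormalization of $u_1,\dots,u_k,g_1,\dots,g_{n-k}$. All estimates below hold with overwhelming probability. The symbol $\tO$ denotes a term of norm at most $n^{-1/2}(\log n)^C$, for a constant $C$.

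\medskip\noindent\emph{Step 1: Band form.}
Let $L=\lceil\log^2n\rceil$ and $j\le k(L+1)$. For $i<j+k$ the vector $e_i$ is independent of $g_j$, so $\ip{e_i}{g_j}\sim\normal(0,1/n)$. By a union bound, all these inner products, and all the differences $\|g_j\|-1$, are at most $n^{-1/2}\log n$ in absolute value. Hence $h_j$ and $e_{j+k}$ both equal $g_j+\tO$, uniformly in $j$. With the convention $e_i=0$ for $i\le0$, Eq.~\eqref{eq:We} becomes
\begin{align*}
We_j=e_{j+k}+e_{j-k}+\tO\,.
\end{align*}
For $i\le k$, and $\theta$ in a fixed compact subset of $\{|\theta|>1\}$, set $p_i(\theta)=\sum_{r=0}^L\theta^{-r}e_{i+rk}$. These vectors are orthogonal for different $i$, whatever the values of $\theta$. Summing the last display and using $|\theta|^{-L}=\tO$, we get
\begin{align}
(\rho(\theta)-W)\,p_i(\theta)=\theta u_i+\tO\,,\qquad\ip{u_\ell}{p_i(\theta)}=\delta_{i\ell}\,.\label{eq:p}
\end{align}
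Moreover $\|p_i(\theta)\|^{-2}=1-\theta^{-2}+\tO$.

\medskip\noindent\emph{Step 2: There are at most $k_*$ outliers.}
Fix $\theta$ with $1<\theta<\min_{i\in S}|\lambda_i|$. By \eqref{eq:norm}, $\rho(\theta)-W$ is positive definite with bounded inverse. Then \eqref{eq:p} gives
\begin{align*}
V^{\sT}(\rho(\theta)-W)^{-1}V=\theta^{-1}I+\tO\prec I\,,
\end{align*}
which is equivalent to $W+VV^{\sT}\prec\rho(\theta)I$. The difference $A-(W+VV^{\sT})=V(\Lambda(n)-I)V^{\sT}$ has $k_+$ positive eigenvalues. By Weyl's inequality, at most $k_+$ eigenvalues of $A$ exceed $\rho(\theta)$. The same argument for $-A$, using \eqref{eq:p} at $-\theta$, shows that at most $k_-$ lie below $-\rho(\theta)$.

\medskip\noindent\emph{Step 3: Approximate eigenvectors.}
For $i\in S$, let $w_i$ be $p_i(\lambda_i(n))$ divided by its norm. The $w_i$ are orthonormal, and \eqref{eq:p} gives
\begin{align}
Aw_i=\rho(\lambda_i(n))\,w_i+\tO\,,\qquad\ip{w_i}{u_\ell}=\delta_{i\ell}\sqrt{1-\lambda_i(n)^{-2}}+\tO\,.\label{eq:quasi}
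\end{align}
Suppose that a value $\lambda$ occurs $r$ times among $(\lambda_i)_{i\in S}$. Then $A-\rho(\lambda)$ has norm $O(\varepsilon_n)$ on an $r$-dimensional subspace, so $A$ has at least $r$ eigenvalues within $O(\varepsilon_n)$ of $\rho(\lambda)$. By Step 2, these account for all eigenvalues outside $[-\rho(\theta),\rho(\theta)]$. Since $\rho$ is increasing on $\{|\lambda|>1\}$, we obtain $z_i=\rho(\lambda_i)+O(\varepsilon_n)$.

Apart from the $z_j$ with $\lambda_j=\lambda_i$, all eigenvalues stay a fixed distance from $\rho(\lambda_i)$. Expanding $(A-\rho(\lambda_i))w_i=O(\varepsilon_n)$ in an eigenbasis therefore gives
\begin{align*}
w_i=\sum_{j:\,\lambda_j=\lambda_i}R_{ji}\,\phi_j+O(\varepsilon_n)
\end{align*}
for a block diagonal matrix $R$. Orthonormality gives $R^{\sT}R=I+O(\varepsilon_n)$. After replacing each block by its orthogonal polar factor, we may assume $R\in\cR$. Then $\phi_j=\sum_iR_{ji}w_i+O(\varepsilon_n)$, and \eqref{eq:quasi} yields $\Omega=[RD\,|\,0]+O(\varepsilon_n)$. Since $RD=DR$, the lemma follows.\qed

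\section{Counterexamples for Remark \ref{rem:corrections}}\label{app:counter}

\subsection{The first Onsager term}

Let $k=q=1$, $\lambda>1$ and $f_0(x,y)=x$. If $m^{-1}=0$, then $x^1=z_1\phi_1$, and so $\|x^1\|^2\to(\lambda+\lambda^{-1})^2$. State evolution instead predicts $M_1^2+Q_1\to(\lambda^2-1)+1=\lambda^2$.

\subsection{Spikes below the threshold}

Let $(\lambda_1,\lambda_2)=(2,1/2)$, $u_2=\mathbf 1$, $y=0$ and $q=1$. Let $u_1\perp\mathbf 1$ have empirical law converging to the uniform law on $\{\pm1\}$, and take $f_0\equiv1$. Then $x^1=\frac12\mathbf 1+W\mathbf 1$, whose average entry tends to $1/2$. The recursion with $T=S=\{1\}$ predicts $0$.

\subsection{Lipschitz continuity does not control the empirical Jacobian}

In this example every derivative that the algorithm evaluates exists. One Onsager coefficient records the locations of the entries of an iterate. The next nonlinearity is uniformly tiny, but reads this record and has slope one at all those locations.

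Let $k=1$, $\lambda=2$, $u_1=\mathbf 1$, $q=2$ and $y_i=1/n$, so that $Y=0$. For $n\ge2$, split $[-n,n]$ into $N=2n^6$ intervals $I_j$ of length $n^{-5}$. Set $\delta=n^{-5}3^{-N}$ and $\tau(x)={\rm dist}(x,\delta\mathbb Z)$. This function vanishes at the endpoints of every $I_j$. For $s\in\{-1,0,1\}^N$ let $b_s=n^{-1}\sum_js_j3^{-j}$. These numbers are distinct multiples of $n^4\delta$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. For $x_1\in I_j$ define
\begin{align*}
H_n(x_1)=3^{-j}\tau(x_1)\,,\qquad K_n(x_1,x_2)=\tau(x_1)\sum_ss_j\,\chi\Big(\frac{x_2+b_s}{n\delta}\Big)\,,
\end{align*}
and let both functions vanish for $|x_1|>n$. The terms of the sum have disjoint supports. So $H_n$ and $K_n$ are bounded by $\delta$, and are Lipschitz uniformly in $n$. Set
\begin{align*}
f_0\equiv(1,0)\,,\qquad f_1(x,1/n)=(1,H_n(x_1))\,,\qquad f_2(x,1/n)=(K_n(x),0)\,.
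\end{align*}
Linear interpolation in $y$, continued as a constant in $y$ outside $[0,1/2]$, gives Lipschitz functions on $\R^2\times\R$ with $f_2(\cdot,0)=0$. Hence $M_3=0$ and $Q_3=0$.

Let $a=A\mathbf 1$. Since $a_i-a_{i'}\sim\normal(0,2)$ for $i\ne i'$, the entries of $a$ lie in distinct intervals $I_j$ with probability $1-O(n^{-3})$. Almost surely this holds for all large $n$, and $\tau$ is differentiable at every $a_i$. Let $s_j=\tau'(a_i)\in\{\pm1\}$ if $a_i\in I_j$, and $s_j=0$ if $I_j$ contains no entry. With the empirical Jacobians, the columns of the first two iterates are
\begin{align*}
x^1=(a,0)\,,\qquad x^2=\big(a,\;AH_n(a)-b_s\mathbf 1\big)\,.
\end{align*}
The entries of $AH_n(a)$ are at most $\|A\|_{\op}\sqrt n\,\delta<n\delta$ in absolute value. Near the $i$-th row of $x^2$ we therefore have $K_n(x)=\tau'(a_i)\tau(x_1)$, with gradient $(1,0)$. So $B_2=\diag(1,0)$, and the first column of $x^3$ is $AK_n(x^2)-\mathbf 1$. Its average entry tends to $-1$, whereas state evolution predicts $0$.

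\subsection{Slowly converging spikes}

Let $k=2$, $\lambda_1(n)=2+1/\log n$ and $\lambda_2(n)=2$. The approximate eigenvalues in \eqref{eq:quasi} are then separated by a gap of order $1/\log n$. Repeating Step 3 with this gap gives $\phi_i=\pm w_i+\tO$, and so
\begin{align*}
\Omega=\diag\Big(\pm\sqrt{1-\lambda_i(n)^{-2}}\Big)_{i=1,2}+\tO\,.
\end{align*}
Its distance from $D\cR$ is of order $1/\log n$, so the conclusion of (b) fails for $\eta_n=n^{-1/4}$. Its limit points are diagonal, so the conclusion of (c) fails too.

\begin{thebibliography}{FVRS22}

\bibitem[BGN11]{BGN11} F.~Benaych-Georges and R.~R. Nadakuditi, \emph{The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices}, Adv. Math. \textbf{227} (2011), 494--521.

\bibitem[BM11]{BM11} M.~Bayati and A.~Montanari, \emph{The dynamics of message passing on dense graphs, with applications to compressed sensing}, IEEE Trans. Inform. Theory \textbf{57} (2011), 764--785.

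\bibitem[Bol14]{Bol14} E.~Bolthausen, \emph{An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model}, Comm. Math. Phys. \textbf{325} (2014), 333--366.

\bibitem[BS22]{BS22} \'A.~Backhausz and B.~Szegedy, \emph{Action convergence of operators and graphs}, Canad. J. Math. \textbf{74} (2022); arXiv:1811.00626.

\bibitem[BV16]{BV16} A.~Bloemendal and B.~Vir\'ag, \emph{Limits of spiked random matrices II}, Ann. Probab. \textbf{44} (2016), 2726--2769.

\bibitem[CS25]{CS25} Y.~Chen and Y.~Shen, \emph{Learning single index model with gradient descent: spectral initialization and precise asymptotics}, arXiv:2509.23527 (2025).

\bibitem[DS01]{DS01} K.~R. Davidson and S.~J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, Handbook of the Geometry of Banach Spaces, vol.~I, North-Holland, 2001, 317--366.

\bibitem[FVRS22]{FVRS22} O.~Y. Feng, R.~Venkataramanan, C.~Rush, and R.~J. Samworth, \emph{A unifying tutorial on approximate message passing}, Found. Trends Mach. Learn. \textbf{15} (2022); arXiv:2105.02180.

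\bibitem[JM13]{JM13} A.~Javanmard and A.~Montanari, \emph{State evolution for general approximate message passing algorithms, with applications to spatial coupling}, Inf. Inference \textbf{2} (2013), 115--144.

\bibitem[JP24]{JP24} C.~Jones and L.~Pesenti, \emph{Fourier analysis of iterative algorithms}, arXiv:2404.07881 (2024).

\bibitem[Lu21]{Lu21} Y.~M. Lu, \emph{Householder Dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles}, IEEE Trans. Inform. Theory \textbf{67} (2021).

\bibitem[LW22]{LW22} G.~Li and Y.~Wei, \emph{A non-asymptotic framework for approximate message passing in spiked models}, arXiv:2208.03313 (2022).

\bibitem[MoV21]{MoV21} M.~Mondelli and R.~Venkataramanan, \emph{PCA initialization for approximate message passing in rotationally invariant models}, NeurIPS (2021); arXiv:2106.02356.

\bibitem[MoV22]{MoV22} M.~Mondelli and R.~Venkataramanan, \emph{Approximate message passing with spectral initialization for generalized linear models}, J. Stat. Mech. (2022), 114003.

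\bibitem[MV21]{MV21} A.~Montanari and R.~Venkataramanan, \emph{Estimation of low-rank matrices via approximate message passing}, Ann. Statist. \textbf{49} (2021), 321--345. Statements and numbering refer to arXiv:1711.01682.

\bibitem[Ree25]{Ree25} G.~Reeves, \emph{Dimension-free bounds for generalized first-order methods via Gaussian coupling}, arXiv:2508.10782 (2025).

\bibitem[VDN92]{VDN92} D.~V. Voiculescu, K.~J. Dykema, and A.~Nica, \emph{Free Random Variables}, American Mathematical Society, 1992.

\bibitem[Yan20]{Yan20} G.~Yang, \emph{Tensor programs III: neural matrix laws}, arXiv:2009.10685 (2020).

\bibitem[YL23]{YL23} G.~Yang and E.~Littwin, \emph{Tensor programs IVb: adaptive optimization in the infinite-width limit}, arXiv:2308.01814 (2023).

\bibitem[ZWF21]{ZWF21} X.~Zhong, T.~Wang, and Z.~Fan, \emph{Approximate message passing for orthogonally invariant ensembles: multivariate non-linearities and spectral initialization}, arXiv:2110.02318 (2021).

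\end{thebibliography}

\end{document}
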